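# Asymptotically minimax tests for symmetry and the cost of an unspecified centre

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best power that a test of symmetry about an unspecified centre in $\mathbb R^d$ can guarantee against all densities of Sobolev smoothness $s$ at a given $L^2$ distance from the null. Not knowing the centre has no effect if $s>1$. It changes the constant, but not the rate $n^{-2s/(4s+d)}$, if $1-d/4<s<1$. If $s<1-d/4$, the rate deteriorates to $(\sqrt{\log n}/n)^{2s/(4s+d)}$. Exact constants are obtained in all three regimes, and rates at the two transitions. The optimal tests have finite-sample level under every symmetric distribution. In the logarithmic regime, a single test attains the exact constant for all smoothness classes at once.

## 1. Introduction

### 1.1. Testing for symmetry about an unspecified centre

Symmetry is the assumption that gives a meaning to location in nonparametric models, and it allows location to be estimated as accurately as if the shape of the density were known [24]. When this assumption is put to the test, the centre is seldom available. Two questions arise: which tests are optimal, and how much is lost by not knowing the centre?

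Cassart, Hallin and Paindaveine [5] answer both questions within families of alternatives of Edgeworth type. Their tests are locally asymptotically most powerful, and an unspecified location costs nothing. Other skewing mechanisms are studied in the same spirit in [1, 4, 19]. Optimality of this kind concerns a few directions of asymmetry chosen in advance, and the absence of cost in [5] comes from an orthogonality that is built into the families. For the nonparametric problem itself, neither question is settled by these results.

The minimax approach [17, 18] requires no choice of direction. It judges a test by its smallest power over all smooth densities at distance at least $\rho$ from the null. For goodness of fit, the critical distance is of order $n^{-2s/(4s+d)}$, and Ermakov [8] found the exact asymptotic power. He also constructed asymptotically minimax tests of symmetry, homogeneity and independence [9]. To our knowledge, that theory treats the centre of symmetry as given. For an unspecified centre, consistent omnibus tests exist [15, 21], but we know of no minimax result, even for the rate. The closest work is by Collier [6], who tests whether two curves in Gaussian noise agree up to a shift. His upper and lower bounds differ by a logarithmic factor.

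We solve the minimax problem for an unspecified centre, in every dimension. The critical distance is of order

$$
n^{-2s/(4s+d)}\ \text{ if } s\ge 1-\frac d4,\qquad\qquad \Big(\frac{\sqrt{\log n}}{n}\Big)^{2s/(4s+d)}\ \text{ if } s<1-\frac d4 . \tag{1.1}
$$

On the real line, therefore, the centre can be left unspecified without affecting the rate if and only if $s\ge 3/4$. Theorem 3.1 gives the exact constants for all $s\notin\{1-d/4,\,1\}$. No moment, support or boundedness condition is imposed, under the null or under the alternative.

The two transitions come from comparing three lengths. The asymmetry hardest to detect oscillates on a scale $h$ of order roughly $n^{-2/(4s+d)}$. The smooth part of the density makes the distance to symmetry sensitive to shifts of the centre of order $\rho\asymp h^s$. The data locate the centre to within $n^{-1/2}$. If $s<1$, then $h\ll\rho$, and the oscillations must be asymmetric about many centres at once; this changes the constant. If $s<1-d/4$, then $h\ll n^{-1/2}$, and polynomially many centres must be ruled out separately; this changes the rate.

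### 1.2. Outline of the paper

Section 2 describes the alternatives, introduces the extremal problem that yields the constants, and gives bounds on the power of arbitrary tests. Section 3 constructs tests reaching those bounds for specified location (Section 3.1), unspecified location (Section 3.2) and unspecified smoothness (Section 3.3). The main theorem is in Section 3.4, and Section 4 concludes. Proofs are collected in the Appendix.

## 2. A class of nonparametric alternatives and its power bounds

### 2.1. Sobolev families of asymmetric densities

Let $X_1,\dots,X_n$, $n\ge3$, be i.i.d. in $\mathbb R^d$. The null hypotheses are:

(a) the hypothesis $\mathcal H_\theta$ that $X_1-\theta$ and $\theta-X_1$ have the same distribution, for a specified $\theta$;

(b) the hypothesis $\mathcal H:=\bigcup_\theta\mathcal H_\theta$.

Fix $\alpha\in(0,1/2)$, and let $z_\alpha:=\Phi^{-1}(1-\alpha)$, where $\Phi$ is the standard normal distribution function. Write $\hat f(t):=\int e^{it\cdot x}f(x)\,dx$ and $d\lambda:=(2\pi)^{-d}dt$, and let $\|\cdot\|$ be the $L^2$ norm. For $s,L>0$, denote by $\mathcal F(s,L)$ the class of all probability densities with

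$$
|f|_s^2:=\int|t|^{2s}|\hat f|^2\,d\lambda\le L^2 .
$$

The even and odd parts of $f$ about $\theta$ are $f^\pm_\theta(x):=(f(x)\pm f(2\theta-x))/2$. The distance from $f$ to the densities in $\mathcal H_\theta$ is $\|f_\theta^-\|$. The alternatives at distance $\rho$ are thus

$$
\mathcal A_\theta(\rho):=\{f\in\mathcal F(s,L):\|f_\theta^-\|\ge\rho\},\qquad \mathcal A(\rho):=\bigcap_\theta\mathcal A_\theta(\rho).
$$

The minimax type II error is

$$
\beta^{(n)}(\rho):=\inf_\phi\ \sup_{f\in\mathcal A(\rho)}\mathrm E_f[1-\phi],
$$

where $\phi$ ranges over all (possibly randomized) tests of level $\alpha$ under $\mathcal H$. Define $\beta_\theta^{(n)}(\rho)$ in the same way from $\mathcal H_\theta$ and $\mathcal A_\theta(\rho)$. Both quantities are nonincreasing in $\rho$ and at most $1-\alpha$.

### 2.2. An extremal problem for characteristic functions

Two constants enter the results. The first is the best constant in Nash's inequality [20] for symmetric densities,

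$$
N:=\inf\big\{|f|_s^2/\|f\|^{2+4s/d}:\ f\text{ an even square-integrable probability density}\big\}.
$$

Every density satisfies $\|f\|^2\le Cr^d+r^{-2s}|f|_s^2$ for all $r>0$. Hence $N>0$, and $\|f\|$ is bounded on $\mathcal F(s,L)$. The least favourable value of $\|f\|^2$ will be

$$
a_*:=\Big(\frac{2sL^2}{(4s+d)N}\Big)^{d/(2s+d)} .
$$

The second constant accounts for the unspecified centre. Let $\mathcal C_s$ be the set of real characteristic functions $\varphi$ on $\mathbb R^d$ such that $\varphi(t)\ge1-|t|^{2s}$ for all $t$. Put

$$
\kappa_\varphi(t):=\tfrac12\big(1+\varphi(t)-|t|^{2s}\big)_+,\qquad \mathcal J_*:=\inf_{\varphi\in\mathcal C_s}\int\kappa_\varphi^2\,d\lambda .
$$

Since $(1-|t|^{2s})_+\le\kappa_\varphi\le\kappa_1$, we have $\mathcal J_0\le\mathcal J_*\le\mathcal J_1$, where

$$
\mathcal J_0:=\int(1-|t|^{2s})_+^2\,d\lambda=\frac{8s^2\,\lambda\{|t|\le1\}}{(2s+d)(4s+d)},\qquad \mathcal J_1:=\int\kappa_1^2\,d\lambda=2^{d/(2s)}\mathcal J_0 .
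$$

**Proposition 2.1.**

(i) *If $s>1$, then $\mathcal J_*=\mathcal J_1$. If $s\le1$, then $\mathcal J_*<\mathcal J_1$.*

(ii) *If $4s+d\le4$, some $\varphi\in\mathcal C_s$ has $\kappa_\varphi(t)=(1-|t|^{2s})_+$. In particular, $\mathcal J_*=\mathcal J_0$.*

### 2.3. Bounds on the power

Define

$$
h=h(\rho):=\Big(\frac{2d\rho^2}{(2s+d)L^2}\Big)^{1/(2s)},\qquad u_n(\rho,\mathcal J):=\frac{4s}{4s+d}\,\frac{n\rho^2h^{d/2}}{\sqrt{a_*\mathcal J}},\qquad \gamma:=\frac{d(4-4s-d)}{2(4s+d)} . \tag{2.1}
$$

Note that $u_n(\rho,\mathcal J)$ is a constant multiple of $n\rho^{(4s+d)/(2s)}$.

**Proposition 2.2.** *Let $u\in(0,\infty)$.*

(i) *If $u_n(\rho_n,\mathcal J_1)\to u$, then $\liminf\beta_\theta^{(n)}(\rho_n)\ge\Phi(z_\alpha-u)$.*

(ii) *If $u_n(\rho_n,\mathcal J_*)\to u$, then $\liminf\beta^{(n)}(\rho_n)\ge\Phi(z_\alpha-u)$.*

(iii) *If $4s+d<4$ and $u_n(\rho_n,\mathcal J_0)/\sqrt{\gamma\log n}\to u<1$, then $\beta^{(n)}(\rho_n)\to1-\alpha$.*

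Part (iii) compares a density carrying independent random oscillations with densities whose oscillations are mirrored about one of $n^{\gamma+o(1)}$ hidden centres. Two distinct reflections compose to a translation, which has no periodic point. This makes the likelihood ratios of distinct centres exactly uncorrelated.

## 3. Asymptotically minimax tests

Call *weight* a nonzero, even, smooth, compactly supported function $\kappa:\mathbb R^d\to[0,1]$, and write $\mathcal J_\kappa:=\int\kappa^2d\lambda$. Each $\kappa_\varphi$ is majorized by weights with $\mathcal J_\kappa$ arbitrarily close to $\int\kappa_\varphi^2d\lambda$. A *kernel* is a function $k$ such that $\hat k$ is a weight.

### 3.1. Specified location

For a kernel $k$, let

$$
H_\theta(x,x'):=\tfrac12\big[k(x-x')-k(x+x'-2\theta)\big],\qquad T_k(\theta):=\frac1{n(n-1)}\sum_{i\ne j}H_\theta(X_i,X_j).
$$

This is an unbiased version of the characteristic function statistics of [15, 21]. Its mean under $f$ is

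$$
m(\theta):=\int\hat k\,|\widehat{f_\theta^-}|^2\,d\lambda .
$$

Let $\zeta_1,\dots,\zeta_n$ be independent uniform signs. Denote by $q_k(\theta;\alpha)$ the $(1-\alpha)$ quantile, given the data, of $\sum_{i\ne j}\zeta_i\zeta_jH_\theta(X_i,X_j)/(n(n-1))$. Reflecting $X_i$ about $\theta$ changes the sign of $H_\theta(X_i,X_j)$ and leaves this quantile unchanged. Consequently,

$$
\mathrm P\big(T_k(\theta)>q_k(\theta;\alpha)\big)\le\alpha\qquad\text{under }\mathcal H_\theta . \tag{3.1}
$$

The following benchmark is a version, for the class $\mathcal F(s,L)$, of results of the type obtained in [8, 9].

**Proposition 3.1.** *Let $\kappa\ge\kappa_1$ be a weight and $\hat k(t)=\kappa(h(\rho_n)t)$. If $u_n(\rho_n,\mathcal J_\kappa)\to u\in(0,\infty)$, the type II error of the test in (3.1) is at most $\Phi(z_\alpha-u)+o(1)$, uniformly over $\mathcal A_\theta(\rho_n)$.*

### 3.2. Unspecified location

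Following the principle of Berger and Boos [2], we test every centre in a confidence set. (Minimization over a location parameter is also used for goodness of fit in [12].) For $\alpha_0\in(0,\alpha)$, consider the Wilcoxon box

$$
\Theta_n:=\Big\{\theta:\max_{l\le d}|W_l(\theta_l)|\le\sqrt{\frac{2d}{n\alpha_0}}\Big\},\qquad W_l(y):=\frac1{n(n-1)}\sum_{i\ne j}\operatorname{sign}(X_{il}+X_{jl}-2y).
$$

The test $\phi^{(n)}$ rejects $\mathcal H$ when

$$
T_k(\theta)>q_k(\theta;\alpha-\alpha_0)\quad\text{for every }\theta\in\Theta_n . \tag{3.2}
$$

Its acceptance region is the projection of a Borel set, hence is universally measurable. We always have $\operatorname{Var}W_l\le2/n$, and $W_l(\theta_l)$ is centred under $\mathcal H_\theta$. So a true centre lies outside $\Theta_n$ with probability at most $\alpha_0$. By (3.1), $\phi^{(n)}$ has level $\alpha$ under every symmetric distribution, for every $n$.

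Its power rests on the next lemma. The idea is to average the constraint $\|f^-_{\theta'}\|\ge\rho$ over random centres $\theta'=\theta+hZ/2$, where $Z$ has characteristic function $\varphi$.

**Lemma 3.1.** *Let $\varphi\in\mathcal C_s$, with $\varphi\equiv1$ if $s\ge1$. As $\rho\to0$, uniformly in $\theta$ and $f\in\mathcal A(\rho)$,*

$$
\int\kappa_\varphi(ht)|\widehat{f^-_\theta}|^2d\lambda\ \ge\ (1-o(1))\,\rho^2\max\Big\{\frac{2s}{2s+d},\ \frac{4s}{4s+d}\,\frac{\|f\|}{\sqrt{a_*}}\Big\}.
$$

*For $\varphi\equiv1$, this holds uniformly in $\theta$ and $f\in\mathcal A_\theta(\rho)$.*

**Proposition 3.2.** *Let $\varphi$ be as in Lemma 3.1, let $\kappa\ge\kappa_\varphi$ be a weight, and put $\hat k(t)=\kappa(h(\rho_n)t)$ and $u_n:=u_n(\rho_n,\mathcal J_\kappa)$. Take $\alpha_0=\alpha/2$ if $4s+d=4$, and $\alpha_0=\alpha/\log n$ otherwise. Uniformly over $\mathcal A(\rho_n)$, the type II error of $\phi^{(n)}$:*

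(i) *is at most $\Phi(z_\alpha-u)+o(1)$ if $4s+d>4$ and $u_n\to u\in(0,\infty)$;*

(ii) *tends to zero if $4s+d=4$, $u_n\to\infty$ and $u_n\le\log n$;*

(iii) *tends to zero if $4s+d<4$ and $u_n/\sqrt{\gamma\log n}\to u\in(1,\infty)$.*

### 3.3. Unspecified smoothness

Fix weights $\kappa^{(1)},\kappa^{(2)},\dots$ such that, for all $s,\vartheta,\varepsilon>0$, one of them majorizes $(1-|\vartheta t|^{2s})_+$ and has an $L^2$ norm at most $1+\varepsilon$ times as large. Such a sequence exists because, by monotonicity and continuity, rational $s,\vartheta,\varepsilon$ suffice. Let $\mathcal K_n$ be the set of kernels with $\hat k(t)=\kappa^{(i)}(2^{-j}t)$, $1\le i,j\le3\log n$, and take $\alpha_0=\alpha/\log n$.

The test $\phi^{(n)}_{\rm ad}$ rejects $\mathcal H$ when, for every $\theta\in\Theta_n$, some $k\in\mathcal K_n$ satisfies $T_k(\theta)>q_k(\theta;(\alpha-\alpha_0)/|\mathcal K_n|)$. It depends on none of $s,L,\rho$, and it has level $\alpha$ by Bonferroni's inequality.

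**Proposition 3.3.** *For all $s,L>0$, the power of $\phi^{(n)}_{\rm ad}$ tends to one uniformly over $\mathcal A(\rho_n)$ if:*

(i) *$4s+d<4$ and $\liminf u_n(\rho_n,\mathcal J_0)/\sqrt{\gamma\log n}>1$; or*

(ii) *$4s+d\ge4$ and $u_n(\rho_n,\mathcal J_0)/\sqrt{\log\log n}\to\infty$.*

In case (i), adaptation does not even affect the constant. The iterated logarithm in (ii) is the one familiar from adaptive signal detection [23].

### 3.4. The minimax error

Let $\mathcal J_\kappa$ approach its infimum in Propositions 3.1 and 3.2, and compare with Proposition 2.2. Together with Proposition 2.1 and monotonicity in $\rho$, this gives the main result.

**Theorem 3.1.** *Let $d\ge1$ and $s,L>0$. Write $u_n:=u_n(\rho_n,\mathcal J_*)$, and let $u\in[0,\infty]$.*

(i) *(Specified centre.) If $u_n(\rho_n,\mathcal J_1)\to u$, then $\beta_\theta^{(n)}(\rho_n)\to\Phi(z_\alpha-u)$.*

(ii) *(Unspecified centre, $s>1-d/4$, $s\ne1$.) If $u_n\to u$, then $\beta^{(n)}(\rho_n)\to\Phi(z_\alpha-u)$.*

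(iii) *(Unspecified centre, $s<1-d/4$.) If $u_n/\sqrt{\gamma\log n}\to u$, then*

$$
\beta^{(n)}(\rho_n)\to\begin{cases}1-\alpha&\text{if }u<1,\\ 0&\text{if }u>1.\end{cases}
$$

(iv) *(Unspecified centre, $s=1$ or $s=1-d/4$.) If $u_n\to0$, then $\beta^{(n)}(\rho_n)\to1-\alpha$. Moreover, $\beta^{(n)}(\rho_n)\to0$ if and only if $u_n\to\infty$.*

The limits in (i) and (ii) are attained by the tests (3.1) and (3.2), with $\kappa$ varying slowly enough with $n$. The threshold in (iii) is attained by $\phi^{(n)}_{\rm ad}$.

## 4. Conclusions and perspectives

Table 1 summarizes the effect of leaving the centre unspecified.

**Table 1.** Minimax testing of symmetry about an unspecified centre

| Smoothness | Critical distance | Limiting error | Compared with a specified centre |
|---|---|---|---|
| $s>1$ | $n^{-2s/(4s+d)}$ | Gaussian, constant $\mathcal J_1$ | identical |
| $1-d/4<s<1$ | $n^{-2s/(4s+d)}$ | Gaussian, constant $\mathcal J_*<\mathcal J_1$ | same rate, smaller constant |
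| $s<1-d/4$ | $(\sqrt{\log n}/n)^{2s/(4s+d)}$ | sharp threshold, constant $\mathcal J_0$ | slower rate |

The first line extends the conclusion of [5], that location is free, to all sufficiently smooth alternatives. The smaller constant in the second line arises because $\mathcal A(\rho)$ is a smaller set than $\mathcal A_\theta(\rho)$. The third line, which occurs only for $d\le3$, shows that the conclusion fails in general. This loss is not caused by our strong validity requirement: the proof shows that it persists when the null is restricted to $\mathcal F(s,L)$.

We have not determined the exact constants at $s=1$ and $s=1-d/4$, nor the behaviour at $u=1$ in Theorem 3.1(iii). Elliptical symmetry, with unspecified location and scatter, is a natural next problem.

## Appendix

The letters $C,c$ denote positive constants that do not depend on $n$, $f$ or $\theta$. We use the following results, in which $x>0$.

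* **Quadratic forms.** Let $A$ be a matrix and $\zeta$ a vector of independent uniform signs. Then $|\zeta'A\zeta-\operatorname{tr}A|\le C(\|A\|_F\sqrt x+\|A\|_{\rm op}x)$ with probability at least $1-2e^{-x}$ (Hanson–Wright, [22]). If $A$ is symmetric with zero diagonal and $\|A\|_{\rm op}/\|A\|_F\to0$, the standardized form is asymptotically normal (de Jong, [7]).
* **Bernstein–Freedman [11].** A martingale starting at zero, with increments bounded by $B$ and predictable variation at most $V$, exceeds $\sqrt{2Vx}+Bx$ in absolute value with probability at most $2e^{-x}$.
* **Bousquet [3].** Let $Z$ be the norm of a sum of $j$ i.i.d. centred vectors in a separable Hilbert space, bounded by $B$, whose covariance operator has norm at most $V$. Then $Z\le \mathrm EZ+\sqrt{2x(jV+2B\,\mathrm EZ)}+Bx/3$ with probability at least $1-e^{-x}$.

### A.1. Proof of Proposition 2.1

(i) If $s>1$, any $\varphi\in\mathcal C_s$ satisfies $1-\varphi(t)=o(|t|^2)$ at the origin, so $\varphi\equiv1$. If $s\le1$, then $e^{-|t|^2}$ belongs to $\mathcal C_s$ and gives a value below $\mathcal J_1$.

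(ii) We need a characteristic function with

$$
\varphi(t)=1-|t|^{2s}\ \ (|t|\le1),\qquad |\varphi(t)|\le|t|^{2s}-1\ \ (|t|\ge1). \tag{A.1}
$$

Either $d\le3$ and $s\le1/2$, or $d=1$ and $1/2<s\le3/4$.

In the first case we start from a turning bands construction (compare [13]). Let $\Delta$ be the 2-periodic function equal to $1-2|r|$ on $[-1,1]$. Its Fourier coefficients are nonnegative, so it is a characteristic function. With $U$ uniform on the unit sphere of $\mathbb R^3$, so is

$$
\varphi_0(t):=\mathrm E\Delta(t\cdot U)=\frac1r\int_0^r\Delta,\qquad r=|t|,\quad t\in\mathbb R^d\subset\mathbb R^3 .
$$

For $r\le1$, $1-\varphi_0=r$. For $r\ge1$, $|\varphi_0|\le(r-1)/r$ because $\int_0^1\Delta=0$, and hence $1/r\le1-\varphi_0\le r$. Since $1-(1-x)^{2s}$ is a probability generating function, $\varphi:=1-(1-\varphi_0)^{2s}$ is a characteristic function. For $r\ge1$ it satisfies $1-r^{2s}\le\varphi\le1-r^{-2s}\le r^{2s}-1$. This proves (A.1).

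In the second case, extend $1-|t|^{2s}$ from $[-1,1]$ by the rule $\varphi(t+2)=-\varphi(t)$. This continuous function has a cosine series involving only the frequencies $y=\pi j/2$ with $j$ odd. Two integrations by parts give the coefficients

$$
2\int_0^1(1-t^{2s})\cos(yt)\,dt=\frac{4s(2s-1)}{y^2}\int_0^1t^{2s-3/2}\,t^{-1/2}\cos(yt)\,dt .
$$

The Fresnel integral $\int_0^x t^{-1/2}\cos t\,dt$ is nonnegative for all $x\ge0$, and $t^{2s-3/2}$ is positive and nonincreasing. So the coefficients are nonnegative, and $\varphi$ is a characteristic function. For $1\le t\le2$, convexity gives $|\varphi(t)|=1-(2-t)^{2s}\le t^{2s}-1$. For $t\ge2$, $|\varphi(t)|\le1\le t^{2s}-1$. ∎

### A.2. Proof of Proposition 2.2

Cases (i), (ii) and (iii) refer to the three parts of the proposition, with $\mathcal J=\mathcal J_1,\mathcal J_*,\mathcal J_0$, respectively. In case (i) we may take $\theta=0$. Write $\rho=\rho_n$ and $u_n=u_n(\rho,\mathcal J)$, and fix a small $\varepsilon>0$.

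#### A.2.1. Least favourable spectra

For even, nonnegative, smooth, compactly supported $v$ and $w$, put

$$
Q(z):=\frac12\int\big[v(t)(1+\cos t\cdot z)+w(t)(1-\cos t\cdot z)\big]\,d\lambda .
$$

**Lemma A.1.** *There exist such $v,w$ with*

$$
\int|t|^{2s}(v+w)\,d\lambda=\frac{2d}{4s+d},\qquad\int v^2d\lambda\le\frac{1+\varepsilon}{\mathcal J}\Big(\frac{4s}{4s+d}\Big)^2,
$$

*and with $w=0$ and $Q(0)=1$ in case (i), $\inf Q=1$ in case (ii), and $w=v$ and $Q\equiv1$ in case (iii).*

*Proof.* Restrict to $w=0$ in case (i) and to $w=v$ in case (iii). Let $E_0:=Q(0)$ in case (i) and $E_0:=\inf Q$ otherwise. Let $E_1:=\int|t|^{2s}(v+w)d\lambda$ and $E_2:=\int v^2d\lambda$. We claim that

$$
\sup_{v,w}\,(2E_0-E_1-E_2)=\mathcal J .
$$

In cases (i) and (iii), this follows by maximizing pointwise in $v(t)$ and approximating.

In case (ii), $Q$ extends continuously to $\mathbb R^d\cup\{\infty\}$, and $E_0=\min_\pi\int Q\,d\pi$ over the compact convex set of probability measures on that space. With $\varphi(t):=\int_{\mathbb R^d}\cos(t\cdot z)\,\pi(dz)$,

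$$
2\int Q\,d\pi-E_1-E_2=\int\big[v(1+\varphi-|t|^{2s})-v^2+w(1-\varphi-|t|^{2s})\big]d\lambda .
$$

This is concave in $(v,w)$, and affine and continuous in $\pi$. The minimax theorem [10] therefore allows us to take the supremum over $(v,w)$ first. That supremum is infinite unless $\varphi\ge1-|t|^{2s}$ everywhere. In the latter case $\varphi(0)=1$, so $\varphi\in\mathcal C_s$, and the supremum is $\int\kappa_\varphi^2d\lambda$. The claim follows.

Take a pair with value at least $\mathcal J/(1+\varepsilon)$. Replacing it by $xy^{-d}(v,w)(\cdot/y)$ gives the value $2xE_0-xy^{2s}E_1-x^2y^{-d}E_2$. This attains its maximum at some $x,y>0$, and we may assume that it does so at $(1,1)$. Then $2E_0=E_1+2E_2$ and $2sE_1=dE_2$. Hence the value equals $E_2$, and $E_0=E_2(4s+d)/(4s)$. Dividing the pair by $E_0$ proves the lemma. ∎

#### A.2.2. Random densities

Truncate, mollify and rescale a near-minimizer in the definition of $N$. This gives an even, smooth, compactly supported density $f_0$ with

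$$
\|f_0\|^2=a_*,\qquad|f_0|_s^2\le(1+\varepsilon)\frac{2s}{4s+d}L^2 . \tag{A.2}
$$

As $f_0$ is nonnegative with bounded second derivatives, $\sqrt{f_0}$ is Lipschitz.

Let $\chi$ be smooth, even and compactly supported in $(-1/2,1/2)^d$, with $0\le\chi\le1$ and $\|\chi\|^2>1-\varepsilon$. For $p\in\{v,w,2v\}$ and $D>0$, let $\psi_1,\dots,\psi_r$ list the nonzero functions among

$$
D^{-d/2}p(2\pi l/D)^{1/2}\chi(x)\cos(2\pi l\cdot x),\qquad D^{-d/2}p(2\pi l/D)^{1/2}\chi(x)\sin(2\pi l\cdot x),\qquad l\in\mathbb Z^d,
$$

and let $\Gamma$ be their Gram matrix. Each $\psi_m$ is even or odd, and

$$
\sum_m\psi_m(x)\psi_m(x')=\chi(x)\chi(x')D^{-d}\sum_lp(2\pi l/D)e^{2\pi il\cdot(x-x')} .
$$

As $D\to\infty$, we have

$$
D^d\|\Gamma\|_F^2\le(1+o(1))\int p^2d\lambda,\qquad D^{-2s}\sum_m|\psi_m|_s^2\to\|\chi\|^2\int|t|^{2s}p\,d\lambda, \tag{A.3}
$$

$$
\sum_m\int\psi_m(x)\psi_m(x-z/D)\,dx\to\|\chi\|^2\check p(z)\quad\text{uniformly in }z, \tag{A.4}
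$$

where $\check p(z):=\int p(t)\cos(t\cdot z)\,d\lambda$.

Indeed, $\|\Gamma\|_F$ is the $L^2$ norm of the kernel displayed above, so Parseval's identity bounds $\|\Gamma\|_F^2$ by $D^{-2d}\sum_l p(2\pi l/D)^2$. Next, $\sum_m|\psi_m|_s^2=D^{-d}\sum_lp(2\pi l/D)\int|t+2\pi l|^{2s}|\hat\chi|^2d\lambda$. Riemann sums now give (A.3). By Poisson summation, the left side of (A.4) is $(\chi*\chi)(z/D)\sum_{l}\check p(z+Dl)$. Since $\chi*\chi$ has compact support in $(-1,1)^d$ and $\check p$ decays rapidly, (A.4) follows.

Fix $D$ large, and put $\ell:=Dh$ and $\delta:=\rho/\sqrt{a_*}$. A *field with spectrum $p$* is

$$
\Psi(x)=\sum_{j\in(\mathbb Z+1/2)^d}\ \sum_m\xi_{j,m}\psi_m(x/\ell-j),
$$

with uniform random signs $\xi_{j,m}$. We call the cube of side $\ell$ centred at $\ell j$ *block $j$*. The field is *free* if all signs are independent. It is *even* (*odd*) if the signs of block $-j$ are determined by those of block $j$ so as to make $\Psi$ even (odd), and are otherwise independent.

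In cases (i) and (ii), let $\Psi=\Psi^-+\Psi^+$, where $\Psi^-$ is odd with spectrum $v$, $\Psi^+$ is even with spectrum $w$, and the two are independent. In case (iii), let $\Psi$ be free with spectrum $2v$. In all cases $\Psi$ is uniformly bounded. Let $f$ be the density proportional to $f_0(1+\delta\Psi)$; the normalizing constant is $1+O(\delta)$.

**Lemma A.2.** *If $D$ is large enough, then with probability tending to one, $|f|_s^2\le(1+2\varepsilon)L^2$ and $\|f^-_\theta\|^2\ge(1-2\varepsilon)\rho^2$. The second bound holds at $\theta=0$ in case (i), and at all $\theta$ otherwise. The first also holds with $\Psi$ replaced by $\Psi^+$, or in case (iii) by an even field with spectrum $2v$.*

*Proof.* Write $V:=f_0\Psi=\sum_l\xi_lV_l$ with independent signs. There are $O(\ell^{-d})$ terms, each supported on one block or two opposite blocks, and each block carries boundedly many of them.

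*Smoothness.* For $s'\in\{0,s\}$,

$$
\ell^{2s'}|f_0\psi_m(\cdot/\ell-j)|_{s'}^2=\ell^d\big(f_0(\ell j)^2|\psi_m|_{s'}^2+O(\ell)\big).
$$

By the Riemann–Lebesgue lemma, the corresponding inner product between blocks $j$ and $-j$ is $o(\ell^d)$ as $|j|\to\infty$ and $\ell\to0$. Hence $\ell^{2s'}\mathrm E|V|_{s'}^2\to a_*\sum|\psi_m|_{s'}^2$, the sum extending over the fields involved.

Moreover, $\ell^{2s'}|\sum_lx_lV_l|_{s'}^2\le C\ell^d\sum_lx_l^2$. For integer exponents this follows from the bounded overlap of the supports, and in general by interpolation. The quadratic form $\ell^{2s'}|V|^2_{s'}$ thus has bounded trace and operator norm $O(\ell^d)$, so its variance tends to zero.

By (2.1), (A.3) and Lemma A.1, the limit in probability of $\delta^2|V|_s^2$ is at most $(1+\varepsilon)L^2(2s+d)/(4s+d)$. The cross term with $f_0$ is at most $2\delta|f_0|_{2s}\|V\|=o(1)$. Adding (A.2) gives the first bound and its variants.

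*Separation.* We have $\|V^-_\theta\|^2=(\|V\|^2-V*V(2\theta))/2$. A single field has covariance $K(x,x')+\iota K(x,-x')$, where

$$
K(x,x'):=\sum_{j,m}\psi_m(x/\ell-j)\psi_m(x'/\ell-j)
$$

and $\iota=0,1,-1$ for a free, even or odd field. Since $K(x,y-x)$ vanishes unless $|2x-y|\le C\ell$, this field contributes

$$
\iota a_*\sum_m\int\psi_m(x)\psi_m(x-y/\ell)\,dx+O(\ell)
$$

to $\mathrm E[V*V(y)]$. By (A.4), $\mathrm E\|V_\theta^-\|^2$ is within $\varepsilon a_*/2$ of $a_*\|\chi\|^2Q(2\theta/h)$, uniformly in $\theta$, for large $D$ and $n$.

The matrix $(V_l*V_{l'}(y))$ has entries $O(\ell^d)$, with boundedly many nonzero entries in each row. By the Hanson–Wright inequality, a deviation of $V*V(y)$ of fixed size has probability at most $2\exp(-c\ell^{-d})$. The function $V*V$ has bounded support and Lipschitz constant $O(1/\ell)$. A union bound over a grid of mesh $\ell^2$ shows that $\|V_\theta^-\|^2-\mathrm E\|V_\theta^-\|^2\to0$ in probability, uniformly in $\theta$.

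Finally, let $\Pi$ be the projection on frequencies $|t|>\ell^{-1/2}$, which commutes with reflections. Then $\|\Pi f_0\|=o(\delta)$, and $\mathrm E\|V-\Pi V\|^2\le C\ell^{-d/2}\sum_l\|V_l\|_1^2=O(\ell^{d/2})$. Therefore

$$
\|(f_0+\delta V)^-_\theta\|\ge\|\Pi(f_0+\delta V)^-_\theta\|\ge\delta\|V_\theta^-\|-o_{\rm P}(\delta)
$$

uniformly in $\theta$. The second bound follows. ∎

Apart from the factor $n$, $u_n(\rho,\mathcal J)$ is a constant times a power of $\rho$ times a power of $L$. We may run the construction with a slightly larger $\rho$ and a slightly smaller $L$, and let $\varepsilon\to0$ at the end. It therefore suffices to bound the power averaged over the random density $f$, allowing a factor $1+\varepsilon$ in $u_n$.

#### A.2.3. Likelihood ratios

Replace the sample by a Poisson process of intensity $n'f_0(1+\delta\Psi)$, where $n':=n(1+\delta^{1/2}+n^{-1/4})$, and do likewise for the null densities below. Uniformly in the signs, the process has at least $n$ points with probability tending to one. Apply a given test to $n$ of them chosen at random, and accept if there are fewer. This preserves the level and changes the power by $o(1)$. We may thus work in the Poisson model.

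Put $b:=n\delta^2\ell^d$. Then $b\to0$ and $\ell^{-d}b^2\asymp u_n^2$. If $\Gamma$ corresponds to the spectrum $v$, then (A.3) and Lemma A.1 give

$$
b^2\|\Gamma\|_F^2\sum_jf_0(\ell j)^2\sim\frac{n^2\rho^4\ell^d\|\Gamma\|_F^2}{a_*}\le(1+\varepsilon)^2u_n^2 . \tag{A.5}
$$

For the spectrum $2v$, the bound is four times as large.

Consider a Poisson process on a cell, with intensity $\nu$ of total mass $O(n\ell^d)$, and functions $e_1,\dots,e_r$ bounded by $C\delta$. Put $e_\xi:=\sum_m\xi_me_m$ and $\Sigma:=(\int e_me_{m'}d\nu)$, so that $\Sigma=O(b)$. Let $R_\xi$ be the likelihood ratio of the intensity $(1+e_\xi)\nu$ with respect to $\nu$, and let $\bar R$ be its average over $\xi\in\{\pm1\}^r$. For $I\subset\{1,\dots,r\}$, let $\hat R_I$ be the average of $R_\xi\prod_{m\in I}\xi_m$, and put $\mu_I:=\hat R_I/\bar R$.

**Lemma A.3.** *Uniformly over such cells:*

(a) *Under $\nu$, $\mathrm E(\bar R-1)^2=\frac12\|\Sigma\|_F^2+o(b^2)$ and $\mathrm E(\bar R-1)^4=o(b^2)$.*

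(b) *Under the mixture with density $\bar R$, the vector $(\mu_I)_{I\ne\emptyset}$ is centred and $\mathrm E|\mu_I|^3=o(b)$. Its covariance matrix has squared Frobenius norm $\|\Sigma\|_F^2+o(b^2)$.*

*Proof.* The exponential formula for Poisson processes gives

$$
\mathrm E\prod_{i=1}^qR_{\xi^i}=\exp\sum_{S\subset\{1,\dots,q\},\,|S|\ge2}\int\prod_{i\in S}e_{\xi^i}\,d\nu . \tag{A.6}
$$

For independent uniform $\xi^1,\dots,\xi^q$, the terms of the sum are centred and orthogonal. Those with $|S|=2$ have second moment $\|\Sigma\|_F^2$, and the others are $O(b\delta)$. Hence $\mathrm E\bar R^q=1+\frac12\binom q2\|\Sigma\|_F^2+o(b^2)$ for $q\le4$. The fourth difference of a quadratic polynomial in $q$ vanishes, which proves (a).

Taking all $\xi^i$ equal gives $\mathrm ER_\xi^q=1+\binom q2\int e_\xi^2d\nu+o(b)$. So $Y:=\max_\xi|R_\xi-1|$ satisfies $\mathrm EY^2=O(b)$ and $\mathrm EY^4=o(b)$, whence $\mathrm EY^3=o(b)$.

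Let $I,I'$ be nonempty. Then $\mathrm E\hat R_I=0$. By (A.6), $\mathrm E\hat R_I\hat R_{I'}$ equals $\Sigma_{mm'}+O(b^2)$ if $I=\{m\}$ and $I'=\{m'\}$, and is $O(b^2)$ otherwise. Also $|\hat R_I|\le\min(Y,\bar R)$ and $|\bar R-1|\le Y$. Treating $\bar R\ge1/2$ and $\bar R<1/2$ separately, we get

$$
|\bar R\mu_I\mu_{I'}-\hat R_I\hat R_{I'}|\le4Y^3,\qquad\bar R|\mu_I|^3\le4Y^3 .
$$

This proves (b). ∎

#### A.2.4. Cases (i) and (ii)

Condition on $\Psi^+$, and take as null the even intensity $\nu=n'f_0(1+\delta\Psi^+)$. The cells are the pairs of blocks $\{j,-j\}$. The relative perturbation $\delta\Psi^-/(1+\delta\Psi^+)$ has the form required in Lemma A.3, with $\Sigma=2bf_0(\ell j)\Gamma+o(b)$ uniformly in $j$ and $\Psi^+$.

The likelihood ratio of the mixture over $\Psi^-$ is a product of $O(\ell^{-d})$ independent factors $\bar R$ with mean one. By Lemma A.3(a) and (A.5), the sum of their variances converges to some $\tilde u^2\le(1+\varepsilon)^2u^2$, and the sum of their fourth central moments tends to zero. Lyapunov's theorem and a Taylor expansion show that the log-likelihood ratio is asymptotically $\mathcal N(-\tilde u^2/2,\tilde u^2)$, along any sequence of values of $\Psi^+$. By the Neyman–Pearson lemma and Le Cam's third lemma, the average power is at most $1-\Phi(z_\alpha-\tilde u)+o(1)$.

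#### A.2.5. Case (iii)

Consider the centres $\theta_i=\ell i$, $i\in\mathbb Z^d$, with $|\theta_i|\le n^{-1/2}/\log n$. Their number is $M=n^{\gamma+o(1)}$. Let $\Psi_i$ be an even field with spectrum $2v$, translated by $\theta_i$. The intensity $n'f_0(\cdot-\theta_i)(1+\delta\Psi_i)$ is symmetric about $\theta_i$. Replacing it by $n'f_0(1+\delta\Psi_i)$ changes the law of the process by a squared Hellinger distance of at most $Cn|\theta_i|^2=o(1)$, because $\sqrt{f_0}$ is Lipschitz with compact support.

Let $\mathrm P_i$ be the mixture obtained after this replacement, and $\mathrm P_*$ the mixture over the free field. A level $\alpha$ test rejects with probability at most $\alpha+o(1)$ under every $\mathrm P_i$. With $\Lambda_i:=d\mathrm P_i/d\mathrm P_*$, it remains to show that $M^{-1}\sum_i\Lambda_i\to1$ in $L^1(\mathrm P_*)$. We use the truncated second moment method (see [18]).

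Apply Lemma A.3 to single blocks, with $\nu=n'f_0$, so that $\Sigma_j=bf_0(\ell j)\Gamma+o(b)$. Under $\mathrm P_*$, the blocks are independent. Under $\mathrm P_i$, the signs of block $j'=2i-j$ are those of block $j$ multiplied by the parities of the $\psi_m$. Parseval's identity on $\{\pm1\}^r$ gives

$$
\Lambda_i=\prod_{\{j,j'\}:\,j+j'=2i}\Lambda_{jj'},\qquad\Lambda_{jj'}=1+\sum_{I\ne\emptyset}\pm\,\mu_{j,I}\,\mu_{j',I},
$$

with signs depending only on $I$. All but $O(\ell^{-d})$ factors equal one.

*The $\Lambda_i$ are uncorrelated.* For $i\ne i'$, regard the nontrivial factors of $\Lambda_i\Lambda_{i'}$ as the edges of a finite graph on the blocks. A cycle would have to alternate between the two reflections. Their composition is a nonzero translation, so there is no cycle, and the graph is a forest. Integrating out a leaf replaces its factor by one, since the $\mu_{j,I}$ are centred. Hence

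$$
\mathrm E_*[\Lambda_i\Lambda_{i'}]=1. \tag{A.7}
$$

*No $\Lambda_i$ is large.* Let $C_j$ be the covariance matrix of $(\mu_{j,I})_{I\neq\emptyset}$. By independence,

$$
\mathrm E_*(\Lambda_{jj'}-1)^2\le\tfrac12\big(\|C_j\|_F^2+\|C_{j'}\|_F^2\big),\qquad\mathrm E_*|\Lambda_{jj'}-1|^3=o(b^2).
$$

By Lemma A.3(b) and (A.5), the first quantities sum over the pairs to at most $2(1+\varepsilon+o(1))^2u_n^2$. For $x>0$,

$$
x\log x\le(x-1)+\tfrac12(x-1)^2+|x-1|^3,\qquad x\log^2x\le(x-1)^2 .
$$

The pairs are independent under $\mathrm P_i$. So, under $\mathrm P_i$, $\log\Lambda_i$ has mean at most $(1+\varepsilon+o(1))^2u_n^2$ and variance $O(\log n)$. Since $u_n^2\sim u^2\log M$ and $u<1$, for small $\varepsilon$ there is $c>0$ with $\max_i\mathrm P_i(\Lambda_i>M^{1-c})\to0$.

The average of the variables $\Lambda_i\mathbf 1\{\Lambda_i\le M^{1-c}\}$ therefore has $\mathrm P_*$-mean $1-o(1)$. By (A.7), its second moment is at most $1+M^{-c}$. It thus tends to one in $L^1(\mathrm P_*)$, and so does the untruncated average. ∎

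By the last statement of Lemma A.2, the null densities used above satisfy the same smoothness bound as the alternatives, with probability tending to one. This justifies the remark on restricted nulls in Section 4.

### A.3. Proof of Lemma 3.1

Write $f^\pm=f_\theta^\pm$ and $a=\|f\|^2$, and let $m_0$ be the integral to be bounded. The moduli of $\widehat{f^+}$ and $\widehat{f^-}$ are those of the real and imaginary parts of $e^{-it\cdot\theta}\hat f$. We show that $m_0\ge\rho^2(G(a/a_*)-o(1))$, where

$$
G(x):=\frac{2s}{2s+d}+\frac{2sd}{(2s+d)(4s+d)}\,x^{1+2s/d}.
$$

This suffices, because the weighted arithmetic–geometric mean inequality gives $G(x)\ge4s\sqrt x/(4s+d)$.

We always have $m_0\ge\|f^-\|^2-h^{2s}L^2\ge\|f^-\|^2-2\rho^2$, and $a$ is bounded. We may therefore assume that $\|f^-\|^2\le C\rho^2$, so that $\|f^+\|^2=a-o(1)$.

Put $t_0:=\log(1/h)$. Take a fixed even density whose Fourier transform is supported in the unit ball, rescale it so that this support lies in $\{|t|\le t_0\}$, and convolve it with $f^+$. The result is a symmetric density. Its squared norm is $a-o(1)$, uniformly, since $|f^+|_s\le L$. The definition of $N$ yields

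$$
\int_{|t|\le t_0}|t|^{2s}|\widehat{f^+}|^2d\lambda\ge Na^{1+2s/d}-o(1). \tag{A.8}
$$

Let $Z$ have characteristic function $\varphi$. For fixed $R$, let $\varphi_R$ be that of $Z_R:=Z\mathbf 1\{|Z|\le R\}$. Then $\varphi\le\varphi_R\le\varphi+2\mathrm P(|Z|>R)$, and $1-\varphi_R(t)\le\min(|t|^{2s},R^2|t|^2)$. As $Z_R$ is symmetric,

$$
\rho^2\le\mathrm E\|f^-_{\theta+hZ_R/2}\|^2=\int\Big[\frac{1+\varphi_R(ht)}2|\widehat{f^-}|^2+\frac{1-\varphi_R(ht)}2|\widehat{f^+}|^2\Big]d\lambda .
$$

If $\varphi\equiv1$, this uses only $f\in\mathcal A_\theta(\rho)$, and the second term vanishes. Otherwise $s<1$, and the frequencies $|t|\le t_0$ contribute at most $R^2h^2t_0^2a=o(\rho^2)$ to the second term. Now use $(1+\varphi)/2\le\kappa_\varphi+|t|^{2s}/2$, the bound $|f^-|_s^2+|f^+|_s^2\le L^2$, and (A.8). We obtain

$$
\rho^2\le m_0+\tfrac12h^{2s}\big(L^2-Na^{1+2s/d}\big)+C\rho^2\,\mathrm P(|Z|>R)+o(\rho^2).
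$$

By the definitions of $h$ and $a_*$, the second term on the right equals $\rho^2(1-G(a/a_*))$. Let $R\to\infty$. ∎

### A.4. Proofs of Propositions 3.1–3.3

It is enough to consider an arbitrary sequence $f=f_n$ of alternatives, and we may pass to subsequences. Throughout, $c\le u_n\le\log n$; in Proposition 3.3 this is arranged by decreasing $\rho_n$. Thus $h\asymp(u_n/n)^{2/(4s+d)}$. The kernel is given by $\hat k(t)=\kappa(h't)$, for a fixed weight $\kappa$ and some $h'\asymp h$. Put

$$
\varsigma:=\frac1{nh^{d/2}},\qquad a:=\|f\|^2,\qquad g:=f*f,\qquad\sigma:=\frac{\sqrt a\,\|k\|}n,\qquad\omega(x):=h^{-d}\Big(1+\frac{|x|}h\Big)^{-d-1}.
$$

Then $\rho^2\asymp u_n\varsigma$, $\sigma\le C\varsigma$ and $|k|+h|\nabla k|\le C\omega$. The symbol $\eta_n$ stands for any deterministic sequence that is $O(n^{-c})$ uniformly in $f$ and $\theta$. It absorbs powers of $\log n$.

The densities of $X_1\pm X_2$ are bounded by $a$. By Fourier inversion, they are Hölder with exponent $\min(2s,1)$ and a uniform constant. By Sobolev's embedding, $\|f\|_p\le C$ for some $p>2$. With $\varpi:=h^{-d/p}$, Hölder's inequality and the order of $h$ give

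$$
\|\omega*f\|_\infty\le C\varpi,\qquad\varpi=\eta_nh^{-d/2},\qquad\varpi/n=\eta_n\varsigma,\qquad\varsigma=\eta_n . \tag{A.9}
$$

#### A.4.1. Degenerate U-statistics

Partition $\mathbb R^d$ into cubes of side $h$. Their probabilities $p_l$ are at most $Ch^d\varpi$. Let $q:=\lceil e^2n\max_lp_l+\log^3n\rceil$. Cube $l$ contains more than $q$ observations with probability at most $(np_l)^{q+1}/(q+1)!\le np_le^{-q}$. Hence, with probability at least $1-ne^{-\log^3n}$,

$$
\sup_x\ n^{-2}\sum_i\omega(x-X_i)\le Cqh^{-d}n^{-2}=\eta_n\varsigma . \tag{A.10}
$$

Call a symmetric function $H$ *dominated* if, for some $y,y'$,

$$
|H(x,x')|\le C\big[\omega(x-x')+\omega(x+x'-y)+\omega(x+x'-y')\big].
$$

Let $H_1(x):=\mathrm EH(x,X_1)$ and $\bar H(x,x'):=H(x,x')-H_1(x)-H_1(x')+\mathrm EH$. The degenerate part of the associated U-statistic is

$$
\Delta(H):=\frac2{n(n-1)}\sum_{i<j}\bar H(X_i,X_j).
$$

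Put $\tau^2(H):=2\mathrm EH^2/n^2$, and note that $\tau(H)\le C\varsigma$.

**Lemma A.4.** *Let $H$ be dominated. For large $n$ and $1\le x\le\log^2n$,*

$$
\mathrm P\big(|\Delta(H)|>\tau(H)\sqrt{2x}+\eta_n\varsigma\big)\le3e^{-x}.
$$

*If $\tau(H)\ge c\varsigma$, then $\Delta(H)/\tau(H)$ is asymptotically standard normal.*

*Proof.* We follow the martingale method of [16]. By (A.9), $|\bar H|\le|H|+C\varpi$. By Schur's test, the integral operator $\bar H$ on $L^2(f)$ has norm at most $C\varpi$. Also $\|\bar H(x,\cdot)\|^2_{L^2(f)}\le Ch^{-d}\varpi$. Bousquet's inequality and (A.9) show that, with probability at least $1-ne^{-\log^3n}$,

$$
\Big\|\sum_{i<j}\bar H(X_i,\cdot)\Big\|_{L^2(f)}\le\sqrt{(j-1)\mathrm EH^2}+\eta_n\sqrt{nh^{-d}}\qquad\text{for all }j\le n .
$$

View $\Delta(H)$ as a martingale indexed by $j$. On this event, its predictable variation $V$ satisfies $\sqrt V\le\tau(H)+\eta_n\varsigma$. Its $j$th increment is at most $\eta_n\varsigma$ whenever (A.10) holds for $X_1,\dots,X_{j-1}$. Both conditions are predictable. Stop the martingale when one of them first fails, and apply Freedman's inequality to get the tail bound.

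Further, $\mathrm EV=\operatorname{Var}\Delta(H)=\tau^2(H)+O(\eta_n\varsigma^2)$, and $V\le n^C$ always. The upper bound on $V$ then gives $\mathrm E(V-\mathrm EV)_+=o(\varsigma^2)$, hence $\mathrm E|V-\mathrm EV|=o(\varsigma^2)$. The increments being negligible, the martingale central limit theorem [14, Corollary 3.1] applies. ∎

Write $\Delta(H_\theta)=A-B(\theta)$, where $A$ and $B(\theta)$ come from $\frac12k(x-x')$ and $\frac12k(x+x'-2\theta)$. Then $A=O_{\rm P}(\varsigma)$. By Hölder continuity of the densities of $X_1\pm X_2$,

$$
\mathrm Ek^2(X_1-X_2)=(a+O(\eta_n))\|k\|^2,\qquad\mathrm Ek^2(X_1+X_2-2\theta)=(g(2\theta)+O(\eta_n))\|k\|^2. \tag{A.11}
$$

Hölder's inequality on $\mathbb R^{2d}$ bounds the mixed moment by $C\varpi^2$. Therefore $\tau(\theta):=\tau(H_\theta)$ satisfies

$$
\tau^2(\theta)=\frac{(a+g(2\theta))\|k\|^2}{2n^2}+O(\eta_n\varsigma^2)\le\sigma^2+\eta_n\varsigma^2 . \tag{A.12}
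$$

**Lemma A.5.** *Let $\mathcal G$ be a deterministic set of at most $n^C$ points. With probability tending to one, for all $\theta\in\mathcal G$:*

(a) $T_k(\theta)\ge(1-\eta_n)m(\theta)+A-B(\theta)-\eta_n\varsigma$;

(b) *$q_k(\theta;\alpha')\le C\varsigma\sqrt{\log(2/\alpha')}$ for $1/n\le\alpha'\le\alpha$, and $q_k(\theta;\alpha_n)\le z_\alpha\tau(\theta)+o(\varsigma)$ for any given sequence $\alpha_n\to\alpha$.*

*Proof.* (a) The linear term in Hoeffding's decomposition of $T_k(\theta)$ is twice the centred sample mean of $k*f_\theta^-$. As $0\le\hat k\le1$, we have $\|k*f_\theta^-\|^2\le m(\theta)$ and $\|k*f_\theta^-\|_\infty^2\le Ch^{-d}m(\theta)$. By Hölder's inequality, its variance under $f$ is at most $C\varpi m(\theta)$. Bernstein's inequality and a union bound over $\mathcal G$ show that the linear term is at most

$$
C\sqrt{m(\theta)\varpi\log n/n}+C\sqrt{m(\theta)}\,\varsigma\log n\le\eta_n\big(m(\theta)+\varsigma\big)
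$$

in absolute value.

(b) The function $h^dH_\theta^2$ is dominated. The summands of its linear term are bounded by $C\varpi$ and have variance at most $C\varpi$. By Bernstein's inequality and Lemma A.4, its U-statistic is within $\eta_n$ of its mean for all $\theta\in\mathcal G$. The conditional variance of the quadratic form defining $q_k$ is thus $\tau^2(\theta)+O(\eta_n\varsigma^2)$. By (A.10), its matrix has absolute row sums, and hence operator norm, at most $\eta_n\varsigma$.

The first bound now follows from the Hanson–Wright inequality. For the second, argue along subsequences: use de Jong's theorem if $\tau(\theta)\ge c\varsigma$, and Chebyshev's inequality if $\tau(\theta)=o(\varsigma)$. ∎

#### A.4.2. Uniformity in the centre

Let $r_n:=u_n$ in Proposition 3.2(ii), and $r_n:=\log n$ otherwise.

**Lemma A.6.** *There is a deterministic nonempty set $\mathcal G$ of at most $n^C$ points with the following properties.*

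(a) *With probability tending to one, each $\theta\in\Theta_n$ has a $\theta'\in\mathcal G$ such that $|T_k(\theta)-T_k(\theta')|+|q_k(\theta;\alpha')-q_k(\theta';\alpha')|\le\eta_n\varsigma$ for all $\alpha'$.*

(b) *With $\bar g:=\max_{\theta\in\mathcal G}g(2\theta)$, either $\bar g<\log^{-2}n$ or $\operatorname{diam}\mathcal G\le Cr_nn^{-1/2}\bar g^{-C}$.*

*Proof.* The functions $W_l$ are nonincreasing, and their means are continuous. Let $I_l$ be an interval at whose endpoints $\mathrm EW_l=\pm r_n/\sqrt n$, and let $\Theta^*:=\prod_lI_l$. Since $r_n-\sqrt{2d/\alpha_0}\to\infty$, Chebyshev's inequality at the endpoints gives $\mathrm P(\Theta_n\subset\Theta^*)\to1$.

(a) The box $\Theta^*$ may be arbitrarily large, so a plain grid is not enough. For $y\in h\mathbb Z^d$, put

$$
U(y):=h^d\sum_{i\ne j}\omega(X_i+X_j-y),\qquad\pi(y):=h^d\,\mathrm E\omega(X_1+X_2-y).
$$

Then $\sum_y\pi(y)\le C$. Call $y$ *light* if $\pi(y)\le n^{-5}$. All but $Cn^5$ grid points are light.

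Expand $U(y)^2$, and let $U'(y)$ collect the terms with four distinct indices. Then $U(y)^2\le U'(y)+4RU(y)$, where $R:=h^d\sup_x\sum_i\omega(x-X_i)$. The sum of $\mathrm EU'(y)$ over light $y$ is at most $n^4\sum_{\rm light}\pi(y)^2\le C/n$. So, with probability tending to one, $U(y)\le4R+1$ for all light $y$. By (A.10),

$$
n^{-2}\sum_{i\ne j}|k(X_i+X_j-2\theta)|\le\eta_n\varsigma
$$

whenever a grid point nearest to $2\theta$ is light.

Put all such $\theta$ in one class. Divide the remaining ones into at most $n^C$ classes of diameter at most $h^{d+1}/n^2$. Within any class, $n^{-2}\sum_{i\ne j}|H_\theta-H_{\theta'}|(X_i,X_j)\le\eta_n\varsigma$. Let $\mathcal G$ contain one point of $\Theta^*$ from each class that meets $\Theta^*$. This proves (a).

(b) By Hölder continuity, $g\ge\bar g/2$ on a cube of half-side $\varrho=c\bar g^{1/\min(2s,1)}$ centred at a point of $2\Theta^*$. Hence

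$$
r_n/\sqrt n=\mathrm P(X_{1l}+X_{2l}\in2I_l)\ge\tfrac12\bar g\,\varrho^{d-1}\min(|I_l|,\varrho).
$$

If $\bar g\ge\log^{-2}n$, the minimum must be $|I_l|$ for large $n$, and (b) follows. ∎

**Lemma A.7.** *Suppose that $\mathcal G$ is covered by $M\le|\mathcal G|$ balls of radius $\vartheta h$, $\vartheta\le1$, centred in $\mathcal G$. Let $\theta^\circ$ be the centre of a ball containing $\theta$. For $1\le x\le\log n$, with probability at least $1-Ce^{-x}$, for all $\theta\in\mathcal G$,*

$$
|B(\theta^\circ)|\le\frac{\|k\|}n\sqrt{\bar g\,(x+\log M)}+\eta_n\varsigma,\qquad|B(\theta)-B(\theta^\circ)|\le C\vartheta\varsigma\sqrt{\bar g\,(x+\log M)}+\eta_n\varsigma .
$$

*Proof.* The first bound follows from Lemma A.4, (A.11) and a union bound.

For $\theta,\theta'\in\mathcal G$ with $|\theta-\theta'|\le2h$, the difference $B(\theta)-B(\theta')$ equals $\Delta(H)$ for a dominated $H$ with

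$$
\tau(H)\le C\varsigma\,(\bar g+\eta_n)^{1/2}\,|\theta-\theta'|/h .
$$

Chain along nets $\mathcal G_i\subset\mathcal G$ of radius $2^{-i}\vartheta h$ and size at most $CM2^{id}$, for $0\le i\le\lceil\log_2n\rceil$, starting from the given centres. Apply Lemma A.4 to the links at level $i$, with $x+i+\log|\mathcal G_i|$ in place of $x$, and sum over $i$. The last links, from the finest net to $\mathcal G$, have $\tau(H)\le C\varsigma/n$ and contribute $\eta_n\varsigma$. ∎

#### A.4.3. Conclusion

Use the set $\mathcal G$ of Lemma A.6, or $\mathcal G=\{\theta\}$ for Proposition 3.1. Let $\underline m:=\min_{\mathcal G}m$. In Propositions 3.1 and 3.2 we have $\sigma=\sqrt{a\mathcal J_\kappa}\,\varsigma$, so Lemma 3.1 gives, with $u_n=u_n(\rho_n,\mathcal J_\kappa)$,

$$
\underline m\ge(1-o(1))\,u_n\sigma\qquad\text{and}\qquad\underline m\ge c\,u_n\varsigma . \tag{A.13}
$$

If $\bar g<\log^{-2}n$, Lemma A.7 with $M=|\mathcal G|$ and $x=\log n$ gives $\max_{\mathcal G}|B|=o_{\rm P}(\varsigma)$. This implies each bound on $B$ claimed below. In proving those bounds, we may therefore assume the diameter bound of Lemma A.6(b).

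*Proposition 3.1 and Proposition 3.2(i).* Fix $\theta_0\in\mathcal G$. Either $\mathcal G$ is a singleton, or $4s+d>4$ and the diameter bound is at most $h/\log n$. Lemma A.7 with $M=1$, $\vartheta=1/\log n$ and $x=\log n$ gives $\max_{\mathcal G}|B-B(\theta_0)|=o_{\rm P}(\varsigma)$. In both cases of Lemma A.6(b), $g(2\theta)-g(2\theta_0)=o(1)$ on $\mathcal G$, so $\tau(\theta)=\tau(\theta_0)+o(\varsigma)$ there.

By Lemmas A.5 and A.6(a), outside an event of vanishing probability, acceptance implies

$$
\Delta(H_{\theta_0})\le z_\alpha\tau(\theta_0)-(1-\eta_n)\underline m+o(\varsigma).
$$

If $\tau(\theta_0)=o(\varsigma)$, this has vanishing probability, by (A.13). If $\tau(\theta_0)\ge c\varsigma$, its probability is at most $\Phi(z_\alpha-u)+o(1)$, by Lemma A.4, (A.12) and (A.13).

In all remaining cases, $A$ and the critical values are $o_{\rm P}(u_n\varsigma)$, by Lemma A.5(b). It is therefore enough to show that, with probability tending to one,

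$$
\max_{\mathcal G}|B|\le(1-c)\,\underline m . \tag{A.14}
$$

*Proposition 3.2(ii).* Here $h\ge cn^{-1/2}$. Apply Lemma A.7 with $\vartheta=1$, $M\le C(1+u_n\bar g^{-C})^d$ and $x=u_n$. Since $\bar g|\log\bar g|$ is bounded, $\max_{\mathcal G}|B|=O_{\rm P}(\varsigma\sqrt{u_n})$. This gives (A.14).

*Proposition 3.2(iii).* Take $\vartheta=1/\log n$ and $x=\sqrt{\log n}$. The diameter bound is $n^{-1/2+o(1)}$, so $M\le n^{\gamma+o(1)}$. As $\bar g\le a$, Lemma A.7 gives

$$
\max_{\mathcal G}|B|\le\sigma\sqrt{(\gamma+o(1))\log n}+o_{\rm P}(\varsigma).
$$

By (A.13), this is at most $(1/u+o_{\rm P}(1))\,\underline m$. Since $u>1$, (A.14) holds.

*Proposition 3.3.* The individual levels are at least $c\log^{-2}n$, so the critical values are $O_{\rm P}(\varsigma\sqrt{\log\log n})$. It suffices to find one kernel in $\mathcal K_n$ for which (A.14) holds. Choose $j$ with $2^jh\in[1,2)$; then $1\le j\le3\log n$ for large $n$. Along a subsequence, $2^jh\to\vartheta_0$.

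For (i), we may assume that $u_n(\rho_n,\mathcal J_0)/\sqrt{\gamma\log n}\to u\in(1,\infty)$. Fix $\varepsilon<u-1$. Using the defining property of the $\kappa^{(i)}$ with a dilation factor slightly below $\vartheta_0$, we find a fixed $i$ such that, for large $n$,

$$
\hat k(t):=\kappa^{(i)}(2^{-j}t)\ge(1-|ht|^{2s})_+,\qquad\|k\|^2\le(1+\varepsilon)^2\mathcal J_0h^{-d}.
$$

By Proposition 2.1(ii) and Lemma 3.1, (A.13) holds with $u_n=u_n(\rho_n,\mathcal J_0)/(1+\varepsilon)$. The proof of Proposition 3.2(iii) then applies.

For (ii), choose $i$ so that $\hat k\ge\kappa_1(h\,\cdot)$. Lemma 3.1 gives $\underline m\ge cu_n\varsigma$. Since $h\ge cn^{-1/2}$, Lemma A.7 applies with $\vartheta=1$, $M\le\log^Cn$ and $x=\log\log n$. It gives $\max_{\mathcal G}|B|=O_{\rm P}(\varsigma\sqrt{\log\log n})$, and (A.14) follows. ∎
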